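# On graphs that miss the Moore bound by a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Moore bound limits the order of a graph with prescribed degrees, from above in terms of its diameter and from below in terms of its girth. We ask whether such a bound can be improved by a constant factor when the degrees are fixed and the diameter or girth grows. We show that it can in two settings.

For mixed graphs we settle the question for all degrees. A mixed graph of maximum undirected degree $r\ge1$, maximum out-degree $z\ge1$ and diameter $k\ge4$ misses the mixed Moore bound by a proportion bounded below in terms of $r$ and $z$. No regularity is assumed. For $r=1$ we also give constructions within a constant factor of the bound.

For undirected graphs we treat bipartite graphs with degrees $s+1$ and $t+1$, where $s\ge2$ and $t>s^3$. If the girth is a large multiple of 4, the order exceeds the Moore bound by a factor of at least $1+(1-s^3/t)/(64(s+1)^2)$. This applies, for instance, when one degree is 3 and the other is at least 10.

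**Keywords:** Moore bound, mixed graph, biregular cage, defect, excess, repeat.

**AMS Subject Classification:** 05C35, 05C20, 05C50.

## 1 Introduction

A network whose nodes have few links cannot be both large and of small diameter. Nor can it be both small and free of short cycles. Both restrictions come from counting the vertices of a tree, and the resulting estimates are called *Moore bounds*; see [16].

Equality is rare [1, 8], and Bermond and Bollobás [2] asked whether the gap in the diameter bound can be arbitrarily large. For the girth bound, Garbe [12] has recently obtained unbounded gaps in girth 7. On the other hand, Cames van Batenburg and Korsky [5] proved that the Moore bound is asymptotically attained when the diameter is fixed and the degree grows. We consider the opposite regime, and a strong form of the question of Bermond and Bollobás.

> *Constant factor problem*: Fix the degrees, and let the diameter or the girth grow. Does the ratio between the optimal order and the Moore bound stay away from 1?

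Our first setting is that of *mixed graphs*, which have both edges and arcs. For $r,z\ge1$, let $N(r,z,k)$ be the largest order of a mixed graph of diameter at most $k$ in which each vertex meets at most $r$ edges and is the tail of at most $z$ arcs. The mixed Moore bound [4] is
$$N(r,z,k)\le M(k)=m_0+\dots+m_k,$$
where $m_0=1$, $m_1=r+z$ and $m_j=(r+z-1)m_{j-1}+zm_{j-2}$. Such a graph of order $n$ has *defect* $\delta=M(k)-n$.

For $k\ge3$ the defect is positive [17]. Dalfó, Fiol and López [7] proved $\delta\ge r$ for totally regular graphs, that is, graphs with constant undirected degree, in-degree and out-degree. Tuite and Erskine [20] obtained a bound growing exponentially with $k$ for totally regular graphs with $r=z=1$. They also gave exponential bounds for the excess in the dual, geodetic problem. Defect one is the subject of recent work of Shallcross [19]. For $(r,z)\neq(1,1)$ we know of no earlier bound on the defect that grows with $k$.

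We prove, for all $r,z\ge1$ and $k\ge3$, that
$$\delta\ \ge\ \frac{z}{z+4}\,\bigl(M(k-2)-zM(k-3)-1\bigr).$$
This solves the constant factor problem for mixed graphs.

Our second setting is undirected. An *$(s,t)$-graph* is a bipartite graph whose two classes consist of *points*, of degree $t+1$, and *lines*, of degree $s+1$. Its order is proportional to its number $n$ of points. If the girth is at least $4\ell+4$, then counting the points within distance $2\ell+1$ of a line gives the Moore bound
$$n\ \ge\ M_b(\ell)=(s+1)\bigl(1+st+\dots+(st)^\ell\bigr);$$
see [15]. Filipovski, Ramos Rivera and Jajcay [11] studied graphs exceeding this bound by a few vertices. When $t\to\infty$ with $s$ fixed, removal lemmas improve the bound by an unbounded factor in girth 8 [18] and girth 12 [6]. Those results do not apply to fixed degrees and growing girth.

We prove that, for $s\ge2$, $t>s^3$ and all large $\ell$,
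$$n\ \ge\ \Bigl(1+\frac{1-s^3/t}{64(s+1)^2}\Bigr)M_b(\ell).$$
We know of no earlier improvement by a constant factor for any fixed pair of degrees. Our argument does not cover regular graphs.

The proof for mixed graphs shares a pigeonhole step with the method of Feria-Purón, Miller and Pineda-Villavicencio [10] for undirected graphs of defect 2. Their Saturating Lemmas examine how all the neighbours of one vertex reach a second vertex by short paths. This forces a local configuration of repeats, and the forced configurations are then counted over the whole graph. In [10] each vertex has two repeats. We give saturating lemmas that remain useful when a small positive proportion of all pairs are exceptional.

Two ideas are borrowed. The walks counted in Lemma 4.1 end at the "arrow vertices" of [20]. The matrix in Lemma 4.3 and the use of its entrywise square come from the theory of Krein conditions for generalized polygons; see [3].

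## 2 Known graphs meeting the bounds

Mixed graphs of defect 0 exist for $k=2$. The Kautz digraphs, with each pair of opposite arcs read as an edge, are examples with $r=1$. So a positive lower bound on the defect requires $k\ge3$.

An $(s,t)$-graph of girth at least $4\ell+4$ with exactly $M_b(\ell)$ points is the incidence graph of a generalized $(2\ell+2)$-gon of order $(s,t)$.

**Proposition 2.1** (Feit and Higman [9], Higman [14], Haemers and Roos [13]). *Let $s,t\ge2$ and $\ell\ge1$. If a finite generalized $(2\ell+2)$-gon of order $(s,t)$ exists, then either $\ell\in\{1,3\}$ and $t\le s^2$, or $\ell=2$ and $t\le s^3$.*

Generalized hexagons of order $(s,s^3)$ exist for every prime power $s$; see [3].

## 3 Notation and Terminology

All graphs are finite. We regard each edge as a pair of mutually inverse *darts*. A walk is *reduced* if no dart in it is immediately followed by its inverse. The all-ones matrix is $J$, the Frobenius norm is $\|\cdot\|$, and the entrywise product is $\circ$.

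**Mixed graphs.** Let $\Gamma$ be a mixed graph with parameters $r,z,k$ as in the Introduction, with $k\ge3$, order $n$ and defect $\delta$. We first complete $\Gamma$. We add arcs, allowing loops and parallel arcs, until every out-degree is $z$. We also add self-inverse darts from a vertex to itself until exactly $r$ darts leave each vertex. No distance increases, and exactly $m_j$ reduced walks of length $j$ now start at each vertex.

Let $E$ and $Z$ be the matrices counting darts and arcs, and put $A=E+Z$. Let $z^-(x)$ be the number of arcs entering $x$, so that $\sum_x(z-z^-(x))=0$. For a matrix $X$ we write $X(x)=\sum_uX(u,x)$ for its column sums.

A reduced walk of length at most $k$ is *short*. Let $W(u,x)$ count the short walks from $u$ to $x$. The *repeat matrix* $R=W-J$ is non-negative and has row sums $\delta$.

Among the reduced walks of length at most $k-1$ from $u$ to $x$,

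- $P(u,x)$ counts those that begin with a dart and end with an arc;
- $Q(u,x)$ counts those that begin with an arc and end with a dart.

The number of reduced walks of length at most $k-2$ that leave a given vertex by a dart is
$$L=M(k-2)-zM(k-3)-1.$$
Hence $P$ has row sums $zL$.

**Biregular graphs.** For an $(s,t)$-graph with $n$ points, put $q=st$ and let $B$ be the point-line incidence matrix. For points $u,v$, let $F_j(u,v)$ count the reduced walks of length $2j$ from $u$ to $v$. The row sums of $F_j$ are $k_0=1$ and $k_j=s(t+1)q^{j-1}$ for $j\ge1$. Put $\Phi_j=F_j/k_j$.

Since $F_1=BB^{T}-(t+1)I$, the eigenvalues of $F_1$ lie in $[-(t+1),s(t+1)]$. For $j\ge1$, sorting walks by how far they backtrack gives
$$F_1F_j=F_{j+1}+(s-1)F_j+(k_j/k_{j-1})F_{j-1}.$$
Thus $\Phi_j=\varphi_j(F_1)$, where the polynomials $\varphi_j(\theta)$ are defined by
$$\varphi_0=1,\qquad \varphi_1=\theta/k_1,\qquad q\varphi_{j+1}=(\theta-s+1)\varphi_j-\varphi_{j-1}.\tag{1}$$

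For a matrix $X$ indexed by points, we define two averages of its entries:
$$\mathbb E[X]=\frac1{n^2}\sum_{u,v}X(u,v),\qquad \mathbb E_j[X]=\frac1n\sum_{u,v}\Phi_j(u,v)X(u,v)=\frac1n\operatorname{tr}(X\Phi_j).$$
Inside square brackets, squares are taken entrywise.

## 4 Preliminary Results

### 4.1 Repeats in mixed graphs

Call a pair $(u,x)$ *blocked* if some dart leads from $x$ to the end of a short walk that leaves $u$ by an arc.

**Lemma 4.1** (Mixed Saturating Lemma).

*(i) If $z^-(x)\le z$ and $(u,x)$ is not blocked, then $P(u,x)\le(RZ)(u,x)$.*

*(ii) For each $u$, the sum of $P(u,x)$ over the blocked pairs $(u,x)$ is at most $\delta$.*

**Proof.** (i) Since the diameter is at most $k$, each of the $z$ arcs leaving $u$ extends to a reduced walk to $x$ of length at most $k+1$. None of these $z$ walks ends with a dart, because $(u,x)$ is not blocked. The walks counted by $P(u,x)$ also end with an arc, and they differ from these $z$ walks in their first step.

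The total number of reduced walks from $u$ to $x$ of length at most $k+1$ that end with an arc is $(WZ)(u,x)$. Therefore
$$z+P(u,x)\le(WZ)(u,x)=z^-(x)+(RZ)(u,x).$$

(ii) Extend each walk counted in the sum by a dart witnessing that its pair is blocked. This gives distinct short walks that leave $u$ by a dart. Each ends at a vertex $y$ that is also reached by a short walk leaving $u$ by an arc. So at most $W(u,y)-1=R(u,y)$ of them end at $y$. Summing over $y$ gives the bound. ∎

Part (i) says nothing about vertices of large in-degree. These must be balanced by vertices of small in-degree, and we show next that the latter force many repeats.

**Lemma 4.2** (In-degree Lemma). *If $z^-(x)<z$, then*
$$P(x)+\frac{r}{r+1}\,n\,(z-z^-(x))\le(RZ)(x)+(RE)(x).$$

**Proof.** The matrix $AW$ counts walks made of one step followed by a short walk. The reduced ones are exactly the reduced walks of lengths $1,\dots,k+1$. Each of the others consists of a dart, its inverse, and a reduced walk $\omega$ of length at most $k-1$. A given $\omega$ arises $r-1$ times if it begins with a dart, and $r$ times otherwise.

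The same description applies to $WA$, with "ends" in place of "begins". Hence $WA-AW=P-Q$. Substituting $W=J+R$ gives
$$(RA)(u,x)=P(u,x)+z-z^-(x)+\bigl((AR)(u,x)-Q(u,x)\bigr).\tag{2}$$

Let $e$ be a dart from $u$ to $v$. Prefixing $e^{-1}$ to the walks counted by $Q(u,x)$ gives short walks from $v$ to $x$. Thus
$$(AR)(u,x)\ge R(v,x)\ge Q(u,x)-1,$$
and the last bracket in (2) is at least $-1$.

Let $S$ be the set of vertices $u$ for which this bracket equals $-1$. Take $u\in S$ and any dart $e$ from $u$ to a vertex $v$. Then $W(v,x)=Q(u,x)\ge1$, so every short walk from $v$ to $x$ begins with $e^{-1}$. It follows that $v$ determines $e$. It also follows that $Q(v,x)=0$, so $v\notin S$.

Consequently $r|S|\le n-|S|$, and so $|S|\le n(z-z^-(x))/(r+1)$. Summing (2) over $u$ proves the lemma. ∎

### 4.2 Outliers in biregular graphs

Consider an $(s,t)$-graph of girth at least $4\ell+4$, where $s\ge2$, $t>s^3$ and $\ell\ge1$. Two different reduced walks with the same ends have total length at least $4\ell+4$. Put $\epsilon=1-M_b(\ell)/n$.

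In the girth problem, the role of repeats is played by outliers. A point is an *outlier* of a line if their distance exceeds $2\ell+1$. Each line has exactly $\epsilon n$ outliers.

Define a matrix $H$ on the points by
$$H(u,v)=\begin{cases}(-s)^{\ell+1-j}&\text{if $u$ and $v$ are at distance }2j\le2\ell,\\ 1&\text{otherwise.}\end{cases}$$
Equivalently,
$$H=J+h(F_1),\qquad h=\sum_{j=0}^{\ell}\bigl((-s)^{\ell+1-j}-1\bigr)k_j\varphi_j.\tag{3}$$
In particular, $H$ is symmetric and commutes with $F_1$.

**Lemma 4.3** (Bipartite Saturating Lemma). *For a point $u$ and a line $\Lambda$, the entry $(HB)(u,\Lambda)$ is $s+1$ if $u$ is an outlier of $\Lambda$, and $0$ otherwise. Hence*
$$\|HB\|^2=(s+1)(t+1)\epsilon n^2.$$

**Proof.** If $u$ is an outlier, then $H(u,v)=1$ for all $s+1$ neighbours $v$ of $\Lambda$. Otherwise the distance from $u$ to $\Lambda$ is $2j+1$ with $j\le\ell$. By the girth condition, exactly one neighbour of $\Lambda$ is at distance $2j$ from $u$, and the other $s$ are at distance $2j+2$. The entry is then $(-s)^{\ell+1-j}+s(-s)^{\ell-j}=0$.

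The formula for the norm follows, since there are $n(t+1)/(s+1)$ lines. ∎

We also need estimates for the polynomials $\varphi_j$. For $\theta\in[-(t+1),s(t+1)]$, let $\mu,\mu'$ be the roots of
$$qX^2-(\theta-s+1)X+1,$$
ordered so that $|\mu'|\le|\mu|$. Since $\mu\mu'=1/q$ and $|\theta-s+1|\le q+1$, we have $|\mu'|\le q^{-1/2}\le|\mu|\le1$. If $|\mu|>q^{-1/2}$, both roots are real and have the same sign.

**Lemma 4.4.** *The following hold at $\theta$ for all $j\ge0$.*

*(i) $|\varphi_{j+1}-\mu\varphi_j|\le2q^{-j/2}$ and $|\varphi_j|\le(2j+1)|\mu|^{j-1}$.*

*(ii) If $\mu$ is real, then $\varphi_j$ has the sign of $\mu^j$, and $|\varphi_{j+1}|\ge|\mu|^j/k_1$.*

*(iii) If $\mu$ is real and negative, then $|\varphi_{j+1}|\le|\varphi_j|/s$.*

**Proof.** From (1) we obtain
$$\varphi_{j+1}=\mu\varphi_j+(\mu')^j(\varphi_1-\mu)=\mu'\varphi_j+\mu^j(\varphi_1-\mu').$$
As $|\varphi_1|\le1$, the first expression gives the first inequality of (i). The second inequality follows by induction.

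For (ii), note that $k_1(\varphi_1-\mu')=q\mu+(s-1-s\mu')$. Here $q|\mu|\ge\sqrt q>s^2$, while $|s-1-s\mu'|\le2s-1$. So $\varphi_1-\mu'$ has the sign of $\mu$ and absolute value at least $1/k_1$. By induction, both terms of the second expression have the sign of $\mu^{j+1}$. This proves (ii).

In (iii) we have $-(t+1)\le\theta<0$, so $|\varphi_1|\le1/s$. By (1), (ii) and induction,
$$q|\varphi_{j+1}|=|\theta-s+1|\,|\varphi_j|-|\varphi_{j-1}|\le(s+t)|\varphi_j|-s|\varphi_j|=t|\varphi_j|.$$
Dividing by $q=st$ completes the proof. ∎

## 5 Main Results

### 5.1 On the defect of mixed graphs

**Theorem 5.1.** *Let $r,z\ge1$ and $k\ge3$. Every mixed graph with undirected degrees at most $r$, out-degrees at most $z$ and diameter at most $k$ has defect*
$$\delta\ \ge\ \frac z{z+4}\,\bigl(M(k-2)-zM(k-3)-1\bigr).$$
*If all in-degrees are at most $z$, then $z+4$ may be replaced by $z+1$.*

**Proof.** Let $C(x)$ be the sum of $P(u,x)$ over those $u$ for which $(u,x)$ is blocked. By the Mixed Saturating Lemma, $\sum_xC(x)\le n\delta$ and
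$$P(x)\le(RZ)(x)+C(x)\qquad\text{if }z^-(x)\le z.\tag{4}$$

If all in-degrees are at most $z$, the completion in Section 3 can be chosen so that all of them equal $z$. Summing (4) then gives $nzL\le n\delta(z+1)$, which is the second assertion.

For the general case, put $\alpha=1/2$ if $r=1$, $\alpha=2/3$ if $r=2$, and $\alpha=1/(r-1)$ if $r\ge3$. If $r=2$, let $P'$ be defined like $P$ but with walks of length at most $k-3$. Otherwise put $P'=0$.

**Claim 1.** *For every $x$, $P(x)\le\alpha W(x)+P'(x)/3$.*

**Proof of Claim 1.** Let $p_j$ count the reduced walks of length $j$, from any vertex, that begin with a dart and enter $x$ by an arc. Then
$$P(x)=\sum_{j\le k-1}p_j,\qquad W(x)\ge\sum_{j\le k}p_j.$$
Prefixing a dart shows that $p_{j+1}\ge(r-1)p_j$. For $r\ge3$ this gives $(r-1)P(x)\le W(x)$. For $r=2$ it gives
$$3P(x)=2P(x)+p_{k-1}+p_{k-2}+P'(x)\le2\bigl(P(x)+p_k\bigr)+P'(x)\le2W(x)+P'(x).$$
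For $r=1$, deleting the first dart maps the walks counted by $P(x)$ injectively to short walks that begin with an arc. So $2P(x)\le W(x)$. ∎

Since $W(x)=n+R(x)$, Claim 1 yields
$$P(x)+\alpha n(z-z^-(x))\le\alpha R(x)+P'(x)/3\qquad\text{if }z^-(x)>z.\tag{5}$$

Put $\gamma=\alpha(r+1)/r$, so that $0<\gamma\le1$. When $z^-(x)<z$, we combine (4) and the In-degree Lemma with weights $1-\gamma$ and $\gamma$. When $z^-(x)=z$, we use (4) alone. In both cases
$$P(x)+\alpha n(z-z^-(x))\le(RZ)(x)+C(x)+\gamma(RE)(x).\tag{6}$$

Now sum over all vertices, using (5) or (6) as appropriate. The in-degree terms cancel, and we obtain
$$zL\le\delta\bigl(z+1+\alpha(r+2)\bigr)+\frac1{3n}\sum_xP'(x).\tag{7}$$
If $r\neq2$, then $\alpha(r+2)\le5/2$ and $P'=0$, and the theorem follows.

Let $r=2$. Every reduced walk has at least $z(z+2)+(z+1)\ge z+4$ reduced extensions by two steps. So at most $L/(z+4)$ reduced walks of length at most $k-4$ leave a given vertex by a dart. The row sums of $P'$ are therefore at most $zL/(z+4)$. Inequality (7) becomes
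$$zL\cdot\frac{3z+11}{3(z+4)}\le\delta\cdot\frac{3z+11}{3},$$
which is the required bound. ∎

**Corollary 5.1.** *For all $r,z\ge1$ and $k\ge4$,*
$$N(r,z,k)\le\Bigl(1-\frac{rz}{5(r+z+1)^4}\Bigr)M(k).$$
*Moreover, each value of the defect occurs for only finitely many such triples $(r,z,k)$.*

**Proof.** Theorem 5.1 gives $\delta\ge L/5$. Counting walks that begin with a dart followed by an arc gives $L\ge rzM(k-4)$. Both assertions follow, the first because $M(j+1)\le(r+z+1)M(j)$. ∎

### 5.2 On the excess of biregular graphs

If there are few outliers, Lemma 4.3 shows that $H$ is close to a semidefinite matrix $K$. We prove that the entries of $K$ must vary substantially over the pairs of points at one particular distance. The entries of $H$ are constant on those pairs, and this gives a contradiction.

**Theorem 5.2.** *Let $s\ge2$ and $t>s^3$. There is an $\ell_0=\ell_0(s,t)$ such that, for $\ell\ge\ell_0$, every $(s,t)$-graph of girth at least $4\ell+4$ has at least*
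$$\Bigl(1+\frac{1-s^3/t}{64(s+1)^2}\Bigr)M_b(\ell)$$
*points.*

**Proof.** Put $\sigma=1-s^3/t$, and suppose that such a graph has fewer points. Then
$$\epsilon\le\frac{\sigma}{64(s+1)^2}\le\frac1{576}.$$
All asymptotic notation refers to $\ell\to\infty$, with constants depending only on $s$ and $t$. In particular, $n=O(q^\ell)$.

Define
$$\alpha=\frac\sigma{2s},\qquad\beta=1-\frac\alpha4,\qquad\xi=\frac\beta s,\qquad\zeta=\frac{\sqrt{1-\alpha}}{s^2}.$$
Since $\beta^4>1-\alpha>s^3/t$, we have
$$q^{-1/2}<\zeta<\xi^2.\tag{8}$$
Also put
$$\eta=s+t-q\xi-1/\xi=(1-\beta)(t-s/\beta).$$
From $\beta\ge15/16$ and $t\ge s^3+1$ we get $t-s/\beta\ge\frac23(t+1)$. Hence $\eta\ge\alpha(t+1)/6$.

Call an eigenvalue $\theta$ of $F_1$ *low* if $\theta+t+1\le\eta$. A low eigenvalue satisfies $\theta-s+1\le-(q\xi+1/\xi)$. So it is negative, and its root $\mu$ is real with $\mu\le-\xi$.

Let $\Pi$ be the orthogonal projection onto the sum of the low eigenspaces, and set
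$$K=H\Pi=h(F_1)\Pi,\qquad D=H-K.$$
These matrices are symmetric, and $\|H\|^2=\|K\|^2+\|D\|^2$.

**Claim 1.** $\mathbb E[D^2]\le\dfrac{3s}{16(s+1)}$.

**Proof of Claim 1.** The matrix $BB^T$ is positive semidefinite and commutes with $H$. Its eigenvalues on the kernel of $\Pi$ exceed $\eta$. Hence $\|HB\|^2\ge\eta\|D\|^2$. By the Bipartite Saturating Lemma,
$$\mathbb E[D^2]\le\frac{(s+1)(t+1)\epsilon}{\eta}\le\frac{12s(s+1)\epsilon}{\sigma}.$$
The bound on $\epsilon$ gives the claim. ∎

**Claim 2.** *The matrix $K\circ K$ is positive semidefinite and has trace $O(n\xi^{-2\ell})$. Moreover, $|\mathbb E_m[K]|\ge s^2\,|\mathbb E_{m+2}[K]|$ for every $m\ge0$.*

**Proof of Claim 2.** Let $\theta$ be low. By Lemma 4.4(ii), every term of $h(\theta)$ in (3) has the sign $(-1)^{\ell+1}$. So $(-1)^{\ell+1}K$ is positive semidefinite, and so is $K\circ K$ by the Schur product theorem.

The last term of $h(\theta)$ alone gives $|h(\theta)|\ge k_\ell|\varphi_\ell(\theta)|\ge(q\xi)^{\ell-1}$. Each row of $K$ is a projection of the same row of $H$. The spectral theorem therefore gives
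$$|K(u,u)|\le(q\xi)^{1-\ell}\sum_vK(u,v)^2\le(q\xi)^{1-\ell}\sum_vH(u,v)^2.$$
Since $q>s^2$, the last sum is at most $n+\sum_{j\le\ell}k_js^{2(\ell+1-j)}=O(q^\ell)$. Thus $K(u,u)=O(\xi^{-\ell})$, which gives the bound on the trace.

Finally, $n\,\mathbb E_m[K]$ is the sum of $h(\theta)\varphi_m(\theta)$ over the low eigenvalues, with multiplicity. All terms of this sum have the same sign. The last assertion now follows from Lemma 4.4(iii). ∎

Let $j$ be the even member of $\{\ell,\ell+1\}$.

**Claim 3.** $(1-\zeta^2)\,\mathbb E[K^2]\le\mathbb E_j[K^2]-(1-\alpha)\,(\mathbb E_j[K])^2+o(1)$.

**Proof of Claim 3.** Put $m=j-2$ and
$$T=\zeta^2\Phi_m-\Phi_{m+2}+(1-\zeta^2)J/n.$$
The matrix $T$ annihilates the all-ones vector. Its other eigenvalues have the form $\zeta^2\varphi_m(\theta)-\varphi_{m+2}(\theta)$, where $\theta$ is an eigenvalue of $F_1$.

If $|\mu|\le\zeta$, this number is $O(\ell\zeta^\ell)$ by Lemma 4.4(i). If $|\mu|>\zeta$, then $\mu$ is real by (8), and $\varphi_m>0$ because $m$ is even. In that case Lemma 4.4(i) gives
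$$\zeta^2\varphi_m-\varphi_{m+2}\le(\zeta^2-\mu^2)\varphi_m+4q^{-m/2}\le4\zeta^m.$$
So the largest eigenvalue of $T$ is $O(\ell\zeta^\ell)$. By Claim 2 and (8),
$$\zeta^2\mathbb E_m[K^2]-\mathbb E_j[K^2]+(1-\zeta^2)\mathbb E[K^2]=\frac1n\operatorname{tr}\bigl((K\circ K)T\bigr)\le O\bigl(\ell(\zeta/\xi^2)^\ell\bigr)=o(1).$$

By the Cauchy–Schwarz inequality and Claim 2, $\mathbb E_m[K^2]\ge(\mathbb E_m[K])^2\ge s^4(\mathbb E_j[K])^2$. Since $\zeta^2s^4=1-\alpha$, the claim follows. ∎

By the girth condition, the ends of a reduced walk of length $2j$ between points are at distance $2j$. So $H$ takes a constant value $b\in\{-s,1\}$ on the support of $\Phi_j$. With $w=\mathbb E_j[D]$ we have
$$\mathbb E_j[K^2]-(1-\alpha)(\mathbb E_j[K])^2=\mathbb E_j[D^2]-w^2+\alpha(b-w)^2.$$
Maximizing over $w$ gives
$$-w^2+\alpha(b-w)^2\le\frac{\alpha b^2}{1-\alpha}\le\frac{s^2}{2s-1}\le\frac{2s}3.$$
As $\zeta^2\le1/16$ and $\mathbb E[K^2]=\mathbb E[H^2]-\mathbb E[D^2]$, Claim 3 implies
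$$\tfrac{15}{16}\,\mathbb E[H^2]\le\tfrac23s+\mathbb E[D^2]+\mathbb E_j[D^2]+o(1).\tag{9}$$

It remains to estimate $\mathbb E[H^2]$ and $\mathbb E_j[D^2]$. Since $q-1\ge t$,
$$(1-\epsilon)n=M_b(\ell)\le(s+1)q^\ell\frac q{q-1}\le(s+1)k_\ell.$$
All entries of $H$ have absolute value at least 1, and $k_\ell$ entries in each row equal $-s$. Therefore
$$\mathbb E[H^2]\ge1+(s^2-1)k_\ell/n\ge(1-\epsilon)s.$$

The entries of $F_\ell$ are at most 1. Those of $F_{\ell+1}$ are at most $t+1\le q$, because a reduced walk of length $2\ell+2$ is determined by its first edge and its last vertex. So the entries of $\Phi_j$ are at most $1/k_\ell$, and
$$\mathbb E_j[D^2]\le\frac n{k_\ell}\,\mathbb E[D^2]\le\frac{s+1}{1-\epsilon}\,\mathbb E[D^2].$$

We substitute these estimates and Claim 1 into (9), and divide by $s$. Using $\epsilon\le1/576$ and $s\ge2$, we get
$$\frac{15}{16}\cdot\frac{575}{576}\le\frac23+\frac3{16}\Bigl(\frac13+\frac{576}{575}\Bigr)+o(1).$$
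The left side exceeds $0.93$, while the constant on the right is below $0.92$. This is impossible for large $\ell$. ∎

**Corollary 5.2.** *For $s\ge2$ and $t>s^3$ there is a $c>0$ such that, for every $\ell\ge1$, every $(s,t)$-graph of girth at least $4\ell+4$ has at least $(1+c)M_b(\ell)$ points.*

**Proof.** For $\ell\ge\ell_0$ apply Theorem 5.2. For each of the finitely many smaller $\ell$, Proposition 2.1 gives $n\ge M_b(\ell)+1$. ∎

The generalized hexagons of Section 2 show that Corollary 5.2 fails for $t=s^3$ when $s$ is a prime power.

## 6 Large mixed graphs

We now show that Corollary 5.1 has the correct exponential order, and the correct order of magnitude when $r=1$. The constructions adapt two standard devices, reset words and de Bruijn shifts.

Let $\lambda>1$ be the positive root of $X^2=(r+z-1)X+z$. Then $m_k$ and $M(k)$ are both $\Theta(\lambda^k)$.

**Proposition 6.1.** *For fixed $r,z\ge1$ we have $N(r,z,k)=\Omega(M(k)/k)$. If $r=1$, then $N(1,z,k)=\Omega(M(k))$.*

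**Proof.** Take edge letters $e_1,\dots,e_r$ and arc letters $a_1,\dots,a_z$, and write $a=a_1$. Call a word *reduced* if it has no factor $e_ie_i$. There are $m_j$ reduced words of length $j$. Let $k$ be large.

For the first bound, put $p=\lceil\log_\lambda k\rceil+p_0$ and $d=k-p$, where $p_0$ is a large constant. Of the reduced words of length at most $d$, only $O(d\lambda^{d-p})\le M(d)/2$ contain the factor $a^p$. The remaining words are our vertices, so there are $\Omega(\lambda^k/k)$ of them.

Join $w$ to $we_i$ by an edge, and to $wa_i$ by an arc, whenever these words are vertices. Suppose that $wa$ is not a vertex and that $w$ ends in exactly $i$ letters $a$. Then add an arc from $w$ to $a^{i+1}$ if $i+1<p$, and to the empty word otherwise. These added arcs shorten a word by at least two letters, so they create no loops, opposite arcs or arcs parallel to edges.

From any vertex, at most $p$ arcs associated with $a$ lead to the empty word. From there, every vertex is reached in at most $d$ steps. So the diameter is at most $k$.

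For $r=1$, put $d=k-4$. The vertices are the triples $(w,b,c)$, where $w$ is a reduced word of length $d$ ending in an arc letter, $b$ is empty or $e_1$, and $c\in\mathbb Z_3$. There are $6zm_{d-1}=\Omega(\lambda^k)$ of them.

An edge joins two triples that differ only in $b$. For each $i$, an arc leads from $(w,b,c)$ to $(w',\emptyset,c+1)$, where $w'$ consists of the last $d$ letters of $wba_i$. The third coordinate excludes loops, opposite arcs and arcs parallel to edges.

To reach $(w,b,c)$ from any vertex, follow one, two or three arcs and then spell out $wb$. One of the three choices gives the correct value of $c$. So the diameter is at most $d+4=k$. ∎

## 7 Conclusions

We obtained the following results, the first by saturation and counting arguments resembling those of [10].

**Mixed graphs.** For all fixed $r,z\ge1$, the least possible defect is $\Theta(M(k))$, so the mixed Moore bound is never attained asymptotically. The exponential growth rate of $N(r,z,k)$ is nevertheless $\lambda$, and $N(1,z,k)=\Theta(M(k))$.

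**Biregular graphs.** For $s\ge2$, $t>s^3$ and girth at least 8 and divisible by 4, the order exceeds the Moore bound by a constant factor.

### 7.1 Remarks on the remaining cases

We have not optimized the constants. For totally regular mixed graphs, we claim no improvement on [7] when $k=3$, or on [20] when $r=z=1$.

The proof of Theorem 5.2 needs $t>s^3$ in order to choose $\zeta$ as in (8), and so it gives nothing for smaller $t$. We expect that this restriction can be dropped for large girth. The following statement would include regular graphs.

**Conjecture 7.1.** *For all $s,t\ge2$ there is a $c>0$ such that, for all large $\ell$, every $(s,t)$-graph of girth at least $4\ell+4$ has at least $(1+c)M_b(\ell)$ points.*
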